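\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\CC{{\mathcal C}}
\newcommand\OO{{\mathcal O}}
\newcommand\gal{{\mathrm{Gal}}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\ph\varphi
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\height{{\mathrm h}}
\newcommand\im{{\mathrm{Im}\,}}
\newcommand\cl{{\mathrm{cl}}}
\newcommand\tilJ{{\widetilde J}}

\title{Runge's Method on Modular Curves via Torsion Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu and Parent bounded the height of the $S$-integral points on a modular curve having more than $|S|$ Galois orbits of cusps. We give a short proof of their theorem, with the sharper bound $21.2N^2$ in level~$N$. It consists in adding up the local heights of the $N$-torsion points with explicit non-negative weights. As an application, we show that their result on $X_0^+(p^3)(\Q)$ can be obtained without formal immersions.
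\medskip

AMS 2020 Mathematics Subject Classification 11G18 (primary), 11G05, 11G50 (secondary).
\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

Fix an integer ${N\ge2}$ and a subgroup ${G\subset\GL_2(\Z/N\Z)}$ with ${-1\in G}$. Write~$X_G$ for the associated modular curve and~$Y_G$ for the complement of its cusps. We say that~$X_G$ is \textsl{defined over} a number field~$K$ when~$K$ contains its field of constants $\Q(\zeta_N)^{\det G}$. For such a field, and a finite set~$S$ of its places including the infinite ones, $Y_G(\OO_S)$ denotes the set of points ${P\in Y_G(K)}$ whose invariant $j(P)$ is an $S$-integer.

Over the rational integers, the result we prove reads as follows.

\begin{theorem}
\label{tq}
If~$X_G$ is defined over~$\Q$ and its cusps are not all conjugate over~$\Q$, then every ${P\in Y_G(\Z)}$ satisfies ${\log|j(P)|\le 21.2N^2}$.
\end{theorem}

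This is the case ${K=\Q}$, ${S=\{\infty\}}$ of the next statement. There $\CC(G,K)$ is the set of orbits of $\gal(\bar K/K)$ on the cusps of~$X_G$, and $\height(P)$ is the absolute logarithmic height of $j(P)$.

\begin{theorem}
\label{tmain}
Let~$X_G$ be defined over~$K$, and suppose that the Runge condition ${|\CC(G,K)|>|S|}$ holds. Then every ${P\in Y_G(\OO_S)}$ satisfies
$$
\height(P)\le 21.2N^2.
$$
\end{theorem}

Under the same hypotheses, and with ${s=|S|}$, the main theorem of Bilu and Parent \cite[Theorem~1.2]{BP11a} bounds $\height(P)$ by
$$
36s^{s/2+1}\bigl(N^2|G|/2\bigr)^s\log 2N,\qquad\text{and by}\qquad 24s^{s/2+1}\bigl(N^2|G|/2\bigr)^s\log 3N
$$
if~$S$ has no finite place. Both quantities are at least ${12N^2\log6>21.5N^2}$, so Theorem~\ref{tmain} contains their theorem. It also improves on the bound $N^{12}\log N$ (for ${N>2}$) of Zywina~\cite{Zy24}, who gives in addition a bound involving the degree of ${j\colon X_G\to X(1)}$.

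Both of these works follow Runge's method in the form given by Bombieri~\cite{Bo83}. They construct a function on~$X_G$ with poles restricted to chosen cusps, and estimate it on $v$-adic neighborhoods of all the cusps. Bilu and Parent obtain the function from the rank theorem for modular units of Kubert and Lang~\cite{KL81} and a determinant estimate. Zywina obtains it from the Riemann--Roch theorem, products of Eisenstein series and Siegel's lemma.

We work instead on the one elliptic curve attached to~$P$, and use none of these tools. Each non-zero $N$-torsion point has canonical height~$0$, which gives one linear inequality (Section~\ref{sloc}). The Runge condition says that some character of the $N$-torsion is absent from these inequalities (Section~\ref{scusp}). For this character we write down non-negative real weights (Section~\ref{sweights}), and the weighted sum of the inequalities is the theorem (Section~\ref{sproof}). As the weights are non-negative, one-sided local estimates are enough, and the primes dividing~$N$ need no separate treatment. The facts we quote are the textbook formulas for N\'eron's local heights and the description of the cusps in characteristic~$0$.

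The ingredients have antecedents. At torsion points, local heights are, up to sign, logarithms of absolute values of Siegel functions; our weights may thus be seen as the exponents of a Runge unit in the sense of~\cite{BP11a}, allowed to be real. Averaging local heights by means of the Fourier series of the Bernoulli polynomial is a technique of Hindry and Silverman~\cite{HS88}. On a semistable elliptic surface our inequality becomes the ``quadratic relation'' of Miranda~\cite{Mi92}, who deduced from it that torsion sections of prime order are equidistributed among the non-identity components of the singular fibers. His argument, like the rank theorem, rests on the non-vanishing of $L(2,\chi)$. The M\"obius inversion in Section~\ref{sweights} is an explicit substitute for that fact.

Bilu and Parent applied their method to prove the following \cite[Theorem~1.3]{BP11a}; an explicit version is in~\cite{BPR13}.

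\begin{theorem}
\label{tplus}
For all sufficiently large primes~$p$ and all ${r>1}$, every rational point of $X_0^+(p^r)$ is a cusp or a CM point.
\end{theorem}

We return to this application in Section~\ref{sappl}, which is not needed for Theorem~\ref{tmain}. As in~\cite{BP11a}, the case ${r=2}$ is quoted from~\cite{BP11b}, and we claim no simplification of it. For ${r=3}$ we still use the Eisenstein quotient and an isogeny estimate, but the integrality theorem of~\cite{BP11a} and its formal immersion argument become unnecessary.

\subsection{Notation, Conventions}

Each place~$v$ of~$K$ is normalized to extend a standard absolute value of~$\Q$, and an embedding ${\bar K\hookrightarrow\bar K_v}$ is fixed. We put ${n_v=[K_v:\Q_v]/[K:\Q]}$. Thus ${\sum_{v\mid\infty}n_v=1}$, and ${\height(x)=\sum_vn_v\log^+|x|_v}$ for ${x\in K}$.

Characters are written additively, with values in $\R/\Z$. A character of a group isomorphic to $(\Z/N\Z)^2$ is called \textsl{primitive} if its order is exactly~$N$. The cyclotomic character modulo~$N$ is denoted by~$\chi$. Finally,~$B_2$ is the function on $\R/\Z$ equal to ${x^2-x+1/6}$ for ${0\le x\le1}$. Its Fourier series is
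\begin{equation}
\label{efourier}
B_2(x)=\frac1{\pi^2}\sum_{m=1}^\infty\frac{\cos2\pi mx}{m^2}.
\end{equation}

\section{Estimates for Local Heights at Torsion Points}
\label{sloc}

Let~$E$ be an elliptic curve over~$K$ with invariant~$j$, and put ${\Gamma=\gal\bigl(K(E[N])/K\bigr)}$. Let~$S_E$ consist of the infinite places and the finite places with ${|j|_v>1}$. For ${v\in S_E}$ choose a uniformization
$$
E(\bar K_v)\cong\bar K_v^\times/q_v^\Z,\qquad\text{and put}\quad \ell_v=-\log|q_v|_v>0.
$$
At a finite place we take Tate's uniformization, so that ${\ell_v=\log|j|_v}$. At an infinite place we take ${q_v=e^{2\pi i\tau_v}}$ with~$\tau_v$ in the standard fundamental domain of $\SL_2(\Z)$, so that ${|q_v|\le e^{-\pi\sqrt3}<0.005}$. If ${T\in E[N]}$ is represented by ${u\in\bar K_v^\times}$, set
$$
\ph_v(T)=\frac{\log|u|_v}{\log|q_v|_v}\in\R/\Z.
$$
Since $E[N]$ is generated by~$\zeta_N$ and $q_v^{1/N}$, this is a primitive character of $E[N]$, with kernel~$\mu_N$.

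Let ${\lambda_v\colon E(\bar K_v)\smallsetminus\{0\}\to\R}$ be N\'eron's local height, normalized as in \cite[Chapter~VI]{Si94}; it is invariant under isomorphisms and extensions of the ground field. For a non-zero ${T\in E[N]}$ we have the following.

\begin{enumerate}
\item[(a)] \cite[Theorem~VI.4.1]{Si94} If ${v\notin S_E}$, so that the reduction is potentially good, then ${\lambda_v(T)\ge0}$.

\item[(b)] \cite[Theorems~VI.3.4 and~VI.4.2]{Si94} If ${v\in S_E}$, and~$u$ represents~$T$ with ${|q_v|_v<|u|_v\le1}$, then
$$
\lambda_v(T)=\frac12\ell_vB_2\bigl(\ph_v(T)\bigr)-\sum_{n=0}^\infty\log\bigl|(1-q_v^nu)(1-q_v^{n+1}u^{-1})\bigr|_v.
$$

\item[(c)] \cite[Theorem~VI.2.1]{Si94} The canonical height of~$T$, which is zero, is the sum of its local heights over the field $K(E[N])$. Grouping the places above each place of~$K$, this reads
$$
\sum_v\frac{n_v}{|\Gamma|}\sum_{\sigma\in\Gamma}\lambda_v(\sigma T)=0.
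$$
\end{enumerate}

\begin{proposition}
\label{ploc}
We have
\begin{equation}
\label{eheight}
\height(j)\le4+\sum_{v\in S_E}n_v\ell_v,
\end{equation}
and for every non-zero ${T\in E[N]}$
\begin{equation}
\label{ekey}
\sum_{v\in S_E}\frac{n_v\ell_v}{|\Gamma|}\sum_{\sigma\in\Gamma}B_2\bigl(\ph_v(\sigma T)\bigr)\le1.41.
\end{equation}
\end{proposition}

\begin{proof}
Let~$v$ be infinite, and write ${q=q_v}$ and ${r=|q|<0.005}$. Then
$$
|qj|=\Bigl|1+240\sum_{n\ge1}\frac{n^3q^n}{1-q^n}\Bigr|^3\prod_{n\ge1}|1-q^n|^{-24}\le3^3\cdot2<e^4,
$$
which gives~\eqref{eheight}. Next, ${r<|u|\le1}$ implies ${|u|+r/|u|\le1+r}$, and hence
$$
\bigl|(1-q^nu)(1-q^{n+1}u^{-1})\bigr|\le(1+r^n)(1+r^{n+1}).
$$
The series in~(b) is therefore at most ${\log2+2r/(1-r)<0.705}$. At a finite place all its terms are non-positive. Thus $\ell_vB_2\bigl(\ph_v(T)\bigr)$ is at most ${2\lambda_v(T)+1.41}$ for infinite~$v$, and at most $2\lambda_v(T)$ for finite ${v\in S_E}$. Applying this to the points $\sigma T$ and using~(a) and~(c), we get~\eqref{ekey}.
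\end{proof}

\section{Locating a ``Missed Cusp''}
\label{scusp}

We recall the Galois action on the cusps from \cite[VI.5]{DR73}. Put ${V=(\Z/N\Z)^2}$, and let $M(N)$ be the compactified moduli curve over~$\Q$ of elliptic curves with an isomorphism ${\alpha\colon E[N]\to V}$. An element~$g$ of $\GL_2(\Z/N\Z)$ acts on it by ${\alpha\mapsto g\alpha}$. The geometric components of $M(N)$ are indexed by the Weil pairing of the basis defined by~$\alpha$, and~$X_G$ is the image in ${G\backslash M(N)}$ of the component indexed by~$\zeta_N$.

A cusp of $M(N)$ is an isomorphism ${\beta\colon\mu_N\times\Z/N\Z\to V}$, taken up to the automorphisms ${(\xi,k)\mapsto\pm(\xi\eta^k,k)}$ of the source, where ${\eta\in\mu_N}$. Such a class amounts to a pair $(\zeta,\pm f)$, where the primitive $N$-th root of unity~$\zeta$ is the Weil pairing and ${f=N^{-1}\mathrm{pr}_2\circ\beta^{-1}}$ is a primitive character of~$V$. In these terms the two actions are
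$$
\sigma(\zeta,\pm f)=(\zeta^{\chi(\sigma)},\pm f),\qquad g^{-1}(\zeta,\pm f)=(\zeta^{\det g},\pm f\circ g).
$$
Denote by $c(f)$ the image of $(\zeta_N,\pm f)$ in~$X_G$. Every cusp of~$X_G$ has this form, and for ${g\in G}$ and ${\sigma\in\gal(\bar K/K)}$ the two formulas give
\begin{equation}
\label{ecusps}
\sigma\bigl(c(f\circ g)\bigr)=c(f)\qquad\text{if }\det g=\chi(\sigma).
\end{equation}

\begin{proposition}
\label{pmiss}
Under the hypotheses of Theorem~\ref{tmain}, let ${P\in Y_G(\OO_S)}$ have ${j(P)\ne0,1728}$, and let~$E$ be an elliptic curve over~$K$ with invariant $j(P)$. Then $E[N]$ has a primitive character~$\psi$ such that ${\ph_v\circ\sigma\ne\pm\psi}$ for all ${v\in S_E}$ and ${\sigma\in\Gamma}$.
\end{proposition}

\begin{proof}
Represent~$P$ by a pair $(E,\alpha)$ over~$\bar K$. Since~$P$ is $K$-rational, ${\mathrm{Aut}(E_{\bar K})=\{\pm1\}}$ and ${-1\in G}$, the matrix ${\alpha\sigma\alpha^{-1}}$ lies in~$G$ for every ${\sigma\in\gal(\bar K/K)}$. By the Weil pairing, its determinant is $\chi(\sigma)$.

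Attach to each primitive character~$\ph$ of $E[N]$ the cusp ${c(\ph\circ\alpha^{-1})}$. All cusps are obtained in this way, and by~\eqref{ecusps} the cusps attached to~$\ph$ and to ${\pm\ph\circ\sigma}$ are conjugate over~$K$. Now ${S_E\subset S}$, so ${|S_E|<|\CC(G,K)|}$. Hence some cusp is conjugate to none of those attached to the~$\ph_v$, and any~$\psi$ giving this cusp will do.
\end{proof}

\section{Runge Weights}
\label{sweights}

\begin{proposition}
\label{pweights}
Let~$\psi$ be a primitive character of ${V=(\Z/N\Z)^2}$. There are real numbers ${b(T)\ge0}$, indexed by the non-zero ${T\in V}$, such that
$$
\sum_{T\ne0}b(T)=15N^2-9,\qquad\text{and}\qquad\sum_{T\ne0}b(T)B_2\bigl(\ph(T)\bigr)=1
$$
for every primitive character ${\ph\ne\pm\psi}$.
\end{proposition}

\begin{proof}
Let~$\mu$ be the M\"obius function, and let~$\bar n$ denote an inverse of~$n$ modulo~$N$. For ${T\in V}$ put
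$$
\kappa(T)=\frac1\rho\sum_{\substack{n\ge1\\(n,N)=1}}\frac{\mu(n)}{n^2}\cos2\pi\bar n\psi(T),\qquad\text{where}\quad\rho=\sum_{\substack{n\ge1\\(n,N)=1}}\frac{\mu(n)}{n^2}=\prod_{p\nmid N}(1-p^{-2}).
$$
Then
$$
\kappa(0)=1,\qquad\sum_{T\in V}\kappa(T)=0,\qquad|\kappa(T)|\le\prod_p\frac{1+p^{-2}}{1-p^{-2}}=\frac{\zeta(2)^2}{\zeta(4)}=\frac52.
$$
So the function ${b=15-6\kappa}$ is non-negative, with ${b(0)=9}$ and ${\sum_{T\in V}b(T)=15N^2}$. This is the first identity.

Let ${\ph\ne\pm\psi}$ be primitive, and put ${a_k=\sum_{T\in V}\cos2\pi\psi(T)\cos2\pi k\ph(T)}$. By orthogonality of characters, ${a_k=0}$ unless ${k\ph=\pm\psi}$. In particular ${a_1=0}$, and ${a_k=0}$ when ${(k,N)>1}$. Insert~\eqref{efourier} and replace~$T$ by $nT$ in the term of index~$n$. Since all the series converge absolutely,
$$
\pi^2\rho\sum_{T\in V}\kappa(T)B_2\bigl(\ph(T)\bigr)=\sum_{m,n\ge1}\frac{\mu(n)a_{mn}}{(mn)^2}=\sum_{k\ge1}\frac{a_k}{k^2}\sum_{n\mid k}\mu(n)=a_1=0.
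$$
Here the condition ${(n,N)=1}$ could be dropped because the added terms vanish. Also, by~\eqref{efourier},
$$
\sum_{T\in V}B_2\bigl(\ph(T)\bigr)=\frac{N^2}{\pi^2}\sum_{N\mid m}\frac1{m^2}=\frac16.
$$
Hence ${\sum_{T\in V}b(T)B_2\bigl(\ph(T)\bigr)=15/6}$. The term ${T=0}$ equals $9/6$, and the second identity follows.
\end{proof}

\section{Proof of Theorem~\ref{tmain}}
\label{sproof}

We may assume that ${j(P)\ne0,1728}$, since ${\log1728<8}$. Take~$E$ and~$\psi$ as in Proposition~\ref{pmiss}, and let $b(T)$ be the weights on $E[N]$ that Proposition~\ref{pweights} attaches to~$\psi$. Multiply~\eqref{ekey} by $b(T)$ and sum over ${T\ne0}$. Each ${\ph_v\circ\sigma}$ is primitive and different from $\pm\psi$, so the result is
$$
\sum_{v\in S_E}n_v\ell_v\le1.41\,(15N^2-9).
$$
By~\eqref{eheight}, we conclude that ${\height(P)\le4+1.41\,(15N^2-9)<21.2N^2}$. \qed

\section{An Application: Rational Points on $X_0^+(p^r)$}
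\label{sappl}

Let ${p>163}$ be a prime, and consider a non-cuspidal, non-CM point of $X_0^+(p^3)(\Q)$. As $Y_0(p)(\Q)$ is empty~\cite{Ma78}, its lifts to $X_0(p^3)$ are conjugate points over a quadratic field~$K$. One of them is represented by a chain of $p$-isogenies over~$K$ with cyclic composite,
$$
E_0\xrightarrow{\ y_1\ }E_1\xrightarrow{\ y_2\ }E_2\xrightarrow{\ y_3\ }E_3,
$$
whose conjugate is $\bar K$-isomorphic to the dual chain ${E_3\to E_2\to E_1\to E_0}$. For ${i=1,2}$, let~$C_i^-$ be the kernel of the dual of~$y_i$, and~$C_i^+$ the kernel of~$y_{i+1}$. These are distinct Galois-stable lines in $E_i[p]$. We deduce Theorem~\ref{tplus} from two statements.

\begin{proposition}
\label{pmiddle}
In this situation, ${\height\bigl(j(E_1)\bigr)\le2\pi\sqrt p+23}$.
\end{proposition}

\begin{theorem}[Masser--W\"ustholz~\cite{MW90}, Pellarin~\cite{Pe01}]
\label{tisog}
There is an absolute constant~$c_0$ such that a non-CM elliptic curve~$E$ over a quadratic field~$K$ has no cyclic $K$-isogeny of degree greater than ${c_0\bigl(1+\height(j(E))\bigr)^2}$.
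\end{theorem}

\paragraph{Proof of Theorem~\ref{tplus} (assuming Proposition~\ref{pmiddle})}
Removing the two end isogenies of a chain defines a $\Q$-morphism ${X_0^+(p^{r+2})\to X_0^+(p^r)}$ which preserves non-cuspidal, non-CM points. So we may suppose that ${r\le3}$. The case ${r=2}$ is the theorem of~\cite{BP11b}. For ${r=3}$, the cyclic isogeny ${E_1\to E_3}$ gives ${p^2\le c_0(2\pi\sqrt p+24)^2}$, which bounds~$p$. \qed

\bigskip

To prove Proposition~\ref{pmiddle} we first examine the finite places. The next lemma is in substance the first step in the proof of \cite[Theorem~8.1]{BP11a}, and its ideas are due to Mazur~\cite{Ma77}, Momose~\cite{Mo86} and Parent~\cite{Pa05}. We use three standard facts.

\begin{enumerate}
\item[(i)] The Eisenstein quotient~$\tilJ$ of $J_0(p)$ has finitely many rational points, the Atkin--Lehner involution~$w$ acts on it as~$-1$, and $\cl(0-\infty)$ has non-zero image in it \cite[Theorems~1 and~4, Proposition~II.17.10]{Ma77}.

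\item[(ii)] In the N\'eron model of an abelian variety over~$\Q$, reduction modulo an odd prime is injective on rational torsion points \cite[\S1]{Ma78}.

\item[(iii)] The model of $X_0(p)$ over~$\Z$ is smooth away from the supersingular points of characteristic~$p$. Its fiber at~$p$ has two components, parametrizing Frobenius isogenies and their duals, and~$j$ is injective on the geometric points of each \cite[VI.6]{DR73}.
\end{enumerate}

\begin{lemma}
\label{lfinite}
At every finite place~$v$ of~$K$ with ${|j(E_1)|_v>1}$, the line ${\mu_p\subset E_1[p]}$ given by Tate's uniformization is~$C_1^-$ or~$C_1^+$.
\end{lemma}

\begin{proof}
First let ${v\mid p}$ be a place of potentially good reduction. The curves acquire good reduction over an extension~$F$ of~$K_v$ with absolute ramification index ${e\le12}$; normalize the valuation of~$F$ to have value group~$\Z$. Suppose the reduction is supersingular. Then $E_1[p]$ lies in the formal group, and the valuations of the parameters of its ${p^2-1}$ non-zero points add up to~$e$. On each of ${C_1^\pm\smallsetminus\{0\}}$ the parameters have a common positive valuation and their product lies in~$F$, so this valuation is at least ${1/(p-1)}$. The same bound then holds on ${C_1^-+C_1^+=E_1[p]}$, and ${e\ge p+1}$, which is false. So the reduction is ordinary.

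Now let~$v$ be any finite place with ${v\mid p}$ or ${|j(E_1)|_v>1}$. Each $E_i[p]$ has a distinguished line~$M_i$, stable under $\gal(\bar K_v/K_v)$: the kernel of reduction in the ordinary case, and~$\mu_p$ in the Tate case. Call a $p$-isogeny \textsl{canonical} if its kernel is the distinguished line. Of an isogeny and its dual, exactly one is canonical. So if~$y_i$ is not canonical, then ${M_i=C_i^-}$, and~$y_{i+1}$ is not canonical either. Thus there are two possibilities. Either all or none of the~$y_i$ are canonical, and then ${M_1\in\{C_1^-,C_1^+\}}$. Or~$y_1$ is canonical and~$y_3$ is not, and then we call~$v$ \textsl{mixed}. We must exclude mixed places.

At a mixed place, the stable lines $M_i$, $C_i^-$, $C_i^+$ are distinct for some ${i\in\{1,2\}}$, so $\gal(\bar K_v/K_v)$ acts on $E_i[p]$ by scalars. The ratio of its characters on~$M_i$ and on ${E_i[p]/M_i}$ is therefore trivial. In the ordinary case this ratio is the mod~$p$ cyclotomic character on the inertia group of~$F$, and we would get ${p-1\le e}$. In the Tate case it is the mod~$p$ cyclotomic character, so ${\zeta_p\in K_v}$. As~$K$ is quadratic and ${p>163}$, it follows that a mixed place does not divide $2p$.

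View the~$y_i$ as points of $X_0(p)(K)$, and let~$D$ be the image of ${\cl(y_1-y_3)}$ in $\tilJ(K)$. The conjugates of~$y_1$ and~$y_3$ are $wy_3$ and $wy_1$, so by~(i) the point~$D$ is rational and torsion. A place above~$p$ is not mixed, so there~$y_1$ and~$y_3$ reduce to smooth points of the same component. Of the reductions of $j(E_0)$ and $j(E_2)$, one is the $p^2$-th power of the other, and both lie in ${\F_{p^2}\cup\{\infty\}}$; hence they are equal. By~(iii),~$y_1$ and~$y_3$ have the same reduction, and by~(ii), ${D=0}$.

At a mixed place, however,~$y_1$ would reduce to the cusp~$\infty$ and~$y_3$ to the cusp~$0$. The image of $\cl(0-\infty)$ in~$\tilJ$ would then vanish modulo an odd prime, contrary to~(i) and~(ii).
\end{proof}

\paragraph{Proof of Proposition~\ref{pmiddle}}
We apply Section~\ref{sloc} with ${E=E_1}$ and ${N=p}$. Write ${\sum_{v\in S_E}n_v\ell_v=H'+H''}$, where~$H'$ collects the places with ${\ker\ph_v\in\{C_1^-,C_1^+\}}$. By Lemma~\ref{lfinite}, only infinite places contribute to~$H''$. We claim that ${\im\tau_v\le\sqrt p}$ at each of those that do.

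Suppose~$v$ is real and ${\im\tau_v>1}$. The period lattice has a unique shortest non-zero vector up to sign, so complex conjugation preserves the line ${\mu_p=\ker\ph_v}$. It acts on $E_1[p]$ with eigenvalues~$1$ and~$-1$, so its only stable lines are~$C_1^\pm$. Hence~$v$ contributes to~$H'$.

Suppose~$v$ is complex. Then~$E_1$ is $p$-isogenous to its complex conjugate~$E_2$, so that ${-\bar\tau_v=(a\tau_v+b)/(c\tau_v+d)}$ for some integers with ${ad-bc=p}$. Comparing imaginary parts gives ${|c\tau_v+d|^2=p}$. As~$p$ is not a square, ${c\ne0}$ and ${\im\tau_v\le\sqrt p}$. This proves the claim, and with it ${H''\le2\pi\sqrt p}$.

Now sum~\eqref{ekey} over the Galois-stable set of the ${2(p-1)}$ non-zero points of ${C_1^-\cup C_1^+}$; this corresponds to the modular unit used in~\cite{BP11b}. The sum of ${B_2\circ\ph_v}$ over the non-zero points of a line is ${(p-1)/6}$ if the line is $\ker\ph_v$, and ${-(p-1)/(6p)}$ otherwise. We obtain
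$$
(p-1)H'-2H''\le12\cdot1.41\,p<17p.
$$
Hence ${H'\le(17p+4\pi\sqrt p)/(p-1)<19}$, and~\eqref{eheight} completes the proof. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BP11a}
Yu. Bilu, P. Parent, Runge's method and modular curves, \textit{Int. Math. Res. Not.} (2011), 1997--2027; arXiv:0907.3306.

\bibitem{BP11b}
Yu. Bilu, P. Parent, Serre's uniformity problem in the split Cartan case, \textit{Ann. of Math.} \textbf{173} (2011), 569--584.

\bibitem{BPR13}
Yu. Bilu, P. Parent, M. Rebolledo, Rational points on $X_0^+(p^r)$, \textit{Ann. Inst. Fourier} \textbf{63} (2013), 957--984.

\bibitem{Bo83}
E. Bombieri, On Weil's ``th\'eor\`eme de d\'ecomposition'', \textit{Amer. J. Math.} \textbf{105} (1983), 295--308.

\bibitem{DR73}
P. Deligne, M. Rapoport, Les sch\'emas de modules de courbes elliptiques, in \textit{Modular Functions of One Variable II}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

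\bibitem{HS88}
M. Hindry, J.~H. Silverman, The canonical height and integral points on elliptic curves, \textit{Invent. Math.} \textbf{93} (1988), 419--450.

\bibitem{KL81}
D.~S. Kubert, S. Lang, \textit{Modular Units}, Grundlehren Math. Wiss. \textbf{244}, Springer, 1981.

\bibitem{MW90}
D.~W. Masser, G. W\"ustholz, Estimating isogenies on elliptic curves, \textit{Invent. Math.} \textbf{100} (1990), 1--24.

\bibitem{Ma77}
B. Mazur, Modular curves and the Eisenstein ideal, \textit{Publ. Math. IH\'ES} \textbf{47} (1977), 33--186.

\bibitem{Ma78}
B. Mazur, Rational isogenies of prime degree, \textit{Invent. Math.} \textbf{44} (1978), 129--162.

\bibitem{Mi92}
R. Miranda, Torsion sections of semistable elliptic surfaces, arXiv:alg-geom/9208004.

\bibitem{Mo86}
F. Momose, Rational points on the modular curves $X_0^+(p^r)$, \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{33} (1986), 441--466.

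\bibitem{Pa05}
P. Parent, Towards the triviality of $X_0^+(p^r)(\Q)$ for $r>1$, \textit{Compos. Math.} \textbf{141} (2005), 561--572.

\bibitem{Pe01}
F. Pellarin, Sur une majoration explicite pour un degr\'e d'isog\'enie liant deux courbes elliptiques, \textit{Acta Arith.} \textbf{100} (2001), 203--243.

\bibitem{Si94}
J.~H. Silverman, \textit{Advanced Topics in the Arithmetic of Elliptic Curves}, Grad. Texts in Math. \textbf{151}, Springer, 1994.

\bibitem{Zy24}
D. Zywina, Improved bounds for integral points on modular curves using Runge's method, arXiv:2403.14904.

\end{thebibliography}
}

\end{document}
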